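\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\begin{document}

\begin{center}
\textbf{Classification of the operators $\partial_x^4+u(x)$ with nontrivial centralizer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{1. Introduction}
\end{center}

By a theorem of Burchnall and Chaundy \cite{BC}, two commuting ordinary differential operators $L$ and $M$ satisfy a polynomial relation $R(L,M)=0$. The equation $R(z,w)=0$ defines their \emph{spectral curve}. The \emph{rank} of the pair is the number of independent solutions of $L\psi=z\psi$, $M\psi=w\psi$ at a generic point of this curve.

Pairs of rank 1 are expressed through theta-functions \cite{Kr1}. In higher rank Krichever \cite{Kr2} gave a classification by spectral data, but it rarely produces the coefficients. The first nontrivial examples are due to Dixmier \cite{Dix}. For elliptic spectral curves the operators were found by Krichever and Novikov \cite{KN} in rank 2 and by Mokhov \cite{Mok} in rank 3. Mironov \cite{Mir1} reduced the problem for $(\partial_x^2+V)^2+W$ and a hyperelliptic curve to a linear equation of order five. This led to examples of every genus with polynomial, elliptic and rational coefficients \cite{Mir1}, \cite{Mir2}, \cite{Og3}.

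Oganesyan \cite{Og1} (see also \cite{Og2}) studied the operator
\[
L_4=\partial_x^4+u(x).
\]
We quote the arXiv version of \cite{Og1}. Put
\[
\alpha_n=n(4n+1)(4n+3)(4n+4),
\]
and write $u=\sum_k\varphi_k(x-x_0)^k$ near a pole $x_0$. The results of \cite{Og1} that concern us are these.
\begin{itemize}
\item[1)] If $L_4$ and an operator of order $4g+2$ form a commuting pair of rank 2, then the pole has order 4 and $\varphi_{-4}=\alpha_n$ for some $n$. Moreover $\varphi_{-2}=\varphi_2=\dots=\varphi_{4n-2}=0$, and $\varphi_k=0$ for odd $k<4g$.
\item[2)] For rational, simply periodic or elliptic $u$ with one pole modulo periods, these conditions are sufficient. This gives the potentials $\alpha_nx^{-4}$ and $\alpha_n\wp^2(x)$ with $g_3=0$.
\item[3)] Conditions of the same kind are conjectured to be sufficient for any finite number of poles.
\end{itemize}

We find the exact local conditions, list all meromorphic potentials for which $L_4$ has a nontrivial centralizer, and prove the conjecture. Nothing is assumed about the rank, the spectral curve, the number of poles or the growth of $u$. An operator commuting with $L_4$ is only required to have holomorphic coefficients in some disc. Our results are as follows.

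\medskip\noindent\textbf{Theorem 1.1}\\
\emph{Let $u$ be holomorphic in a punctured neighbourhood of $x_0$, or on a connected finite covering of it, and suppose that $u$ does not extend holomorphically to $x_0$. If $L_4$ commutes with an operator of order $4g+2$, then $u$ is single-valued and has a pole of order $4$ at $x_0$. For some integer $n$ with $1\le n\le g$,}
\[
\varphi_{-4}=\alpha_n,\qquad \varphi_{-2}=\varphi_2=\dots=\varphi_{4n-2}=0,\qquad \varphi_k=0\ \text{ for all odd }k. \tag{1}
\]
\emph{Conversely, let $1\le n\le g$. Any numbers $\varphi_{-4},\dots,\varphi_{4g+1}$ satisfying (1) are the first Laurent coefficients of a function $u$, meromorphic near $x_0$, for which $L_4$ commutes with an operator of order $4g+2$.}

\medskip
So $u$ is even about each of its poles. Since $g$ can be taken arbitrarily large, the converse shows that no condition independent of $g$ on finitely many Laurent coefficients can be added to (1).

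\medskip\noindent\textbf{Theorem 1.2}\\
\emph{Let $u$ be a nonconstant analytic function with finitely many branches on the complement of a closed discrete subset of $\mathbb C$, for example a meromorphic or an algebraic function. Then $L_4$ commutes with an operator that is not a polynomial in $L_4$ if and only if}
\[
u(x)=\alpha_n\,\wp^2(x-x_0)+\alpha_m\,\frac{g_2^2}{16\,\wp^2(x-x_0)}+c. \tag{2}
\]
\emph{Here $n>m\ge0$ are integers, $x_0,c,g_2\in\mathbb C$, and $\wp$ is the Weierstrass function with $(\wp')^2=4\wp^3-g_2\wp$. For $g_2=0$ we take $\wp=x^{-2}$.}

\medskip
For $g_2\neq0$ the second term of (2) equals $\alpha_m\wp^2(x-x_0-\omega)$, where $\omega$ is the half-period with $\wp(\omega)=0$. Thus (2) is a rank 2 counterpart of the Darboux--Treibich--Verdier potentials (see \cite{Ves}). The lattice, however, must be square, and there are at most two poles modulo the full period lattice. There are no simply periodic potentials and no rational potentials with more than one pole.

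\medskip\noindent\textbf{Theorem 1.3}\\
\emph{For the potential (2) the centralizer of $L_4$ is $\mathbb C[L_4,M]$, where $M$ has order $4n+2$ and $M^2=F(L_4)$ with $\deg F=2n+1$. The pair $L_4,M$ has rank 2. For $x_0=c=0$ the operator $M$ is given explicitly by (5), (17) and (18) below.}

\medskip\noindent\textbf{Corollary 1.4} (the conjecture of \cite{Og1})\\
\emph{Let $u$ be an elliptic function, or a rational function bounded at infinity. Suppose that its poles $x_1,\dots,x_N$, $N\ge1$ (modulo a lattice of periods in the elliptic case), have order $4$. Let $n_1,\dots,n_N$ be positive integers and $S=n_1+\dots+n_N+1$. Suppose that at each $x_i$}
\[
\varphi_{-4}=\alpha_{n_i},\qquad \varphi_{-2}=\dots=\varphi_{4n_i-2}=0,\qquad \varphi_k=0\ \text{ for odd }k<4S .
\]
\emph{Then $L_4$ commutes with an operator of order $4S+2$. Moreover, $u$ has the form (2), and $L_4$ already commutes with an operator of order $4\max n_i+2$.}

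\medskip
The conjecture is worded in \cite{Og1} for functions without a pole at infinity. An essential singularity there must be excluded as well: $280x^{-4}+e^{x^4}$ satisfies the conditions on the coefficients but is not of the form (2).

\medskip\noindent\textbf{Example 1.5}\\
\emph{The operator with $u=2376\,\wp^2+\tfrac{35}{2}g_2^2\,\wp^{-2}$ commutes with the operator (5) of order $10$ built from}
\[
Q=(z-552g_2)\bigl(z-42g_2+\tfrac12u\bigr)+1867536\,\wp^4 .
\]

We do not study the smoothness of the spectral curves.

The recursion of Section 2 and the comparison of leading Laurent terms come from \cite{Mir1} and \cite{Og1}. The main new step is Lemma 3.2, which determines the relevant real zeros of the linearized equation by means of a Wilson polynomial. It also gives a full proof of the non-vanishing asserted in \cite[Lemma 3.5]{Og1}. Deducing periodicity from the rigidity of Laurent series is an idea used by Eremenko \cite{Er}. The model for characterizations by local conditions at the poles is the rank 1 theory of Gesztesy and Weikard \cite{GW}.

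\begin{center}
\textbf{2. Commuting differential operators of rank 2}
\end{center}

For a function $Q(x,z)$ put
\[
\mathcal DQ=Q^{(5)}+4(z-u)Q'-2u'Q,
\]
\[
F[Q]=(z-u)Q^2+\tfrac12QQ^{(4)}-\tfrac12Q'Q'''+\tfrac14(Q'')^2, \tag{3}
\]
where primes denote derivatives in $x$. Differentiation gives
\[
F[Q]'=\tfrac12\,Q\,\mathcal DQ. \tag{4}
\]
The next lemma is Mironov's criterion \cite{Mir1}. We prove it directly, because we need it without hypotheses on the rank or the curve. We use throughout that an operator commuting with $L_4$ has a constant leading coefficient.

\medskip\noindent\textbf{Lemma 2.1}\\
\emph{$L_4$ commutes with an operator of order $4g+2$ if and only if $\mathcal DQ=0$ for some $Q=\sum_{j=0}^ga_j(x)z^{g-j}$ with $a_0=1$. In that case}
\[
M=\sum_{j=0}^g\bigl(a_j\partial_x^2-a_j'\partial_x+\tfrac12a_j''\bigr)L_4^{\,g-j} \tag{5}
\]
\emph{commutes with $L_4$, and $M^2=F(L_4)$, where $F(z)=F[Q]$.}

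\begin{proof}
Put $q=z-u$, and let $\psi$ be any solution of $\psi^{(4)}=q\psi$.

Let $M$ be a monic operator of order $4g+2$ commuting with $L_4$. Repeated right division by $L_4$ gives $M\psi=A\psi'''+B\psi''+C\psi'+D\psi$. Here $A,B,C,D$ are polynomials in $z$, $\deg A<g$, and $B$ is monic of degree $g$. In $(\partial_x^4-q)M\psi=0$ the coefficients of $\psi'''$, $\psi''$, $\psi'$ are
\begin{align*}
X_3&=A^{(4)}+4B'''+6C''+4D',\\
X_2&=4A'q+3Aq'+B^{(4)}+4C'''+6D'',\\
X_1&=6A''q+8A'q'+3Aq''+4B'q+2Bq'+C^{(4)}+4D'''.
\end{align*}
They all vanish, and $X_1-X_2'+\frac12X_3''=\mathcal D(B+\frac12A')$. So we can take $Q=B+\frac12A'$.

Conversely, for the operator (5) the function $\phi=M\psi$ satisfies
\begin{align*}
\phi&=Q\psi''-Q'\psi'+\tfrac12Q''\psi,\\
\phi'&=Q\psi'''-\tfrac12Q''\psi'+\tfrac12Q'''\psi,\\
\phi''&=Q'\psi'''-\tfrac12Q''\psi''+(qQ+\tfrac12Q^{(4)})\psi.
\end{align*}
From these formulas,
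\[
\phi^{(4)}-q\phi=(\mathcal DQ)\psi'+\tfrac12(\mathcal DQ)'\psi,\qquad Q\phi''-Q'\phi'+\tfrac12Q''\phi=F[Q]\psi .
\]
If $\mathcal DQ=0$, then $F[Q]$ is independent of $x$ by (4). The operators $[L_4,M]$ and $M^2-F(L_4)$ then annihilate all eigenfunctions of $L_4$, so they are zero.
\end{proof}

There is a unique formal series $\widehat Q=\sum_{j\ge0}f_jz^{-j}$ with $f_0=1$ and $F[\widehat Q]=z$. Indeed, this equation expresses $2f_j$ through $u$, the preceding $f_i$ and their derivatives. Give $u^{(k)}$ the weight $4+k$. Then $f_j=f_j(u)$ is a homogeneous differential polynomial of weight $4j$. By (4) we have $\mathcal D\widehat Q=0$, that is,
\[
4f_{j+1}'=-f_j^{(5)}+4uf_j'+2u'f_j,\qquad f_1=\tfrac12u. \tag{6}
\]
For constant $u$ we have $\widehat Q=(1-u/z)^{-1/2}$, so $u^j$ occurs in $f_j$ with a nonzero coefficient. By (6), the linear part of $f_j$ is $\frac12(-\frac14)^{j-1}u^{(4j-4)}$.

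For constants $c_1,\dots,c_{g+1}$ put
\[
a_j=f_j+c_1f_{j-1}+\dots+c_j,\qquad Q=\sum_{j=0}^ga_jz^{g-j},\qquad G=a_{g+1}.
\]
Then (6) gives
\[
\mathcal DQ=-4G'. \tag{7}
\]
The coefficients of any monic polynomial solution of $\mathcal DQ=0$ satisfy the recursion (6), so they have this form. Hence \emph{$L_4$ commutes with an operator of order $4g+2$ if and only if, for some constants $c_j$,}
\[
G(u)=f_{g+1}+c_1f_g+\dots+c_gf_1+c_{g+1}=0. \tag{8}
\]
This equation is preserved by analytic continuation.

The following estimate is obtained by a standard rescaling device. It takes the place of growth assumptions on $u$.

\medskip\noindent\textbf{Lemma 2.2}\\
\emph{There is a constant $C$, depending only on $g$ and the $c_j$, with the following property. If a solution of (8) is holomorphic in a closed disc $|x-\xi|\le r$ with $r\le1$, then $|u(\xi)|\le Cr^{-4}$.}

\begin{proof}
We may assume $u\not\equiv0$. Let $(r-|x-\xi|)^4|u(x)|$ attain its maximum $B$ at $\eta$, and put $d=r-|\eta-\xi|\in(0,1]$. For $|x-\eta|\le d/2$ we have $|u|\le16Bd^{-4}$. Cauchy's inequality gives $|u^{(k)}(\eta)|\le16\cdot2^kk!\,Bd^{-4-k}$.

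Every monomial of $G$ other than $u^{g+1}$ has degree at most $g$ and weight at most $4g+4$. Multiplying (8) at $\eta$ by $d^{4g+4}$, we get $B^{g+1}\le C_1(1+B+\dots+B^g)$. So $B$ is bounded by a constant, and $r^4|u(\xi)|\le B$.
\end{proof}

\begin{center}
\textbf{3. Proof of Theorem 1.1}
\end{center}

\noindent\textbf{3.1 The linearized equation}

\medskip
We take $x_0=0$. By homogeneity there are numbers $A_j$ and polynomials $K_j(s)$, depending on $\alpha$, such that
\[
f_j(\alpha x^{-4}+\varepsilon x^s)=A_jx^{-4j}+\varepsilon K_j(s)x^{s+4-4j}+O(\varepsilon^2).
\]
In expansions at $0$, dots stand for higher powers of $x$. Fractional powers are allowed.

\medskip\noindent\textbf{Lemma 3.1}\\
\emph{If $v=\alpha x^{-4}+\dots$ and $u=v+\varphi x^s+\dots$ with $s>-4$, then}
\[
f_j(u)-f_j(v)=K_j(s)\varphi x^{s+4-4j}+\dots,\qquad G(u)-G(v)=K_{g+1}(s)\varphi x^{s-4g}+\dots
\]

\begin{proof}
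Expand a monomial of weight $4j$. Replacing one factor $\alpha x^{-4}$ by a term $x^t$ raises the exponent $-4j$ by $t+4>0$. Every term of the difference contains a factor from $u-v$. So the lowest possible exponent arises only from one factor $\varphi x^s$, with all other factors equal to $\alpha x^{-4}$.
\end{proof}

For $u=\alpha x^{-4}$ and $f=x^t$ we have $-f^{(5)}+4uf'+2u'f=P(t)x^{t-5}$, where
\[
P(t)=(t-2)\bigl(4\alpha-t(t-1)(t-3)(t-4)\bigr).
\]
Hence (6) gives $A_0=1$, $K_0=0$ and
\[
A_{j+1}=\frac{2j+1}{2j+2}(\alpha-\alpha_j)A_j,\qquad 4(s-4j)K_{j+1}=P(s+4-4j)K_j+2(s-8j)A_j. \tag{9}
\]
If $\alpha=\alpha_n$ with $n\ge1$, then $A_j>0$ for $j\le n$ and $A_j=0$ for $j>n$. In this case
\[
P(t)=-(t-2)(t+4n)(t-4n-4)\bigl((t-2)^2+16\beta^2\bigr),\qquad \beta=\sqrt{n^2+n-\tfrac1{16}}>n. \tag{10}
\]

\medskip\noindent\textbf{Lemma 3.2}\\
\emph{Let $\alpha=\alpha_n$, $1\le n\le g$. The real zeros $s>-4$ of $K_{g+1}$ are exactly}
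\[
0,4,\dots,4(g-n-1);\qquad 4n+2,4n+6,\dots,4g-2;\qquad 4g+4,4g+8,\dots,4g+4n.
\]
\emph{The first two lists are empty when $g=n$.}

\begin{proof}
Put $\nu=-s/4$. We write $(b)_k=b(b+1)\cdots(b+k-1)$ and $(b\pm i\beta)_k=(b+i\beta)_k(b-i\beta)_k$. The identities below are identities between rational functions of $\nu$.

\emph{Step 1: a closed form.} By (9) and (10),
\[
K_{j+1}=\rho_jK_j+\frac{\nu+2j}{2(\nu+j)}A_j, \tag{11}
\]
where
\[
\rho_j=-64\,\frac{(\nu+j-\frac12)(\nu+j+n)(\nu+j-n-1)\bigl((\nu+j-\frac12)^2+\beta^2\bigr)}{\nu+j}.
\]
We also have
\[
A_j=(-64)^j\frac{(\frac12)_j(n+1)_j(-n)_j(\frac12\pm i\beta)_j}{j!},
\]
\[
\rho_1\cdots\rho_j=(-64)^j\frac{(\nu+\frac12)_j(\nu+n+1)_j(\nu-n)_j(\nu+\frac12\pm i\beta)_j}{(\nu+1)_j}.
\]
Solving (11), we get
\[
K_{n+1}=\frac{\rho_1\cdots\rho_n}2\sum_{j=0}^n\frac{\nu+2j}{\nu}\,
\frac{(\nu)_j(\frac12)_j(n+1)_j(\frac12\pm i\beta)_j(-n)_j}{j!\,(\nu+\frac12)_j(\nu-n)_j(\nu+\frac12\pm i\beta)_j(\nu+n+1)_j}.
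\]
Whipple's transformation \cite[Section 3.4]{AAR} states that
\begin{multline*}
\sum_{j=0}^n\frac{\nu+2j}{\nu}\,\frac{(\nu)_j(b)_j(c)_j(d)_j(e)_j(-n)_j}{j!\,(1+\nu-b)_j(1+\nu-c)_j(1+\nu-d)_j(1+\nu-e)_j(1+\nu+n)_j}\\
=\frac{(1+\nu)_n(1+\nu-d-e)_n}{(1+\nu-d)_n(1+\nu-e)_n}\sum_{k=0}^n\frac{(-n)_k(1+\nu-b-c)_k(d)_k(e)_k}{k!\,(1+\nu-b)_k(1+\nu-c)_k(d+e-\nu-n)_k}.
\end{multline*}
Take $b=\frac12$, $c=n+1$, $d=\frac12+i\beta$, $e=\frac12-i\beta$, and use $(\nu)_n=(-1)^n(1-\nu-n)_n$. The result is
\[
K_{n+1}=\tfrac12\,64^n(\nu+n+1)_n\,W, \tag{12}
\]
where
\[
W=\sum_{k=0}^n\frac{(-n)_k(n-1+\sigma_1+\dots+\sigma_4)_k}{k!}\,(\sigma_1\pm i\beta)_k\prod_{l=2}^4(\sigma_1+\sigma_l+k)_{n-k} \tag{13}
\]
and $(\sigma_1,\dots,\sigma_4)=(\frac12,\ \nu,\ \nu-n-\frac12,\ \frac12-\nu-n)$. The sum (13) is the Wilson polynomial $W_n(\beta^2;\sigma_1,\dots,\sigma_4)$. It is symmetric in $\sigma_1,\dots,\sigma_4$ (see \cite{Wil} or \cite[Section 3.8]{AAR}).

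\emph{Step 2: $W>0$ for real $s>-4$.} Put $\mu=-\nu=s/4$. For every order of the $\sigma_l$, the first fraction in (13) equals
\[
B_k=\binom nk(\mu+n+\tfrac32-k)_k ,
\]
which is positive for $\mu>-1$. We consider three cases.

1) $-1<\mu<0$. Then $0<\nu<1$, so $\rho_1,\dots,\rho_n>0$, and the last term of (11) is positive for $0\le j\le n$. Hence $K_{n+1}>0$, and $W>0$ by (12).

2) $\mu>n-1$. Put $\mu-n+\frac12$ in the place of $\sigma_1$. Its sums with the other parameters are $\mu-n+1$, $\frac12-n$ and $-2n$. Therefore
\[
W=\sum_{k=0}^nB_k\,(\mu-n+\tfrac12\pm i\beta)_k\,(\mu-n+1+k)_{n-k}\,(\tfrac12)_{n-k}\,(n+1)_{n-k}.
\]
All terms are positive.

3) $0\le\mu\le n-1$. Put $-\mu$ in the place of $\sigma_1$. Its sums with the other parameters are $\frac12-\mu$, $\frac12-n$ and $-2\mu-n-\frac12$. Therefore $W=\sum_{k=0}^nT_k$, where
\[
T_k=B_k\,(-\mu\pm i\beta)_k\,(k+\tfrac12-\mu)_{n-k}\,(\tfrac12)_{n-k}\,(2\mu+\tfrac32)_{n-k}.
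\]
Let $k_0$ be the least integer greater than $\mu-\frac12$, so that $0\le k_0\le n-1$. For $k\ge k_0$ we have $T_k>0$. For $0\le k<k_0$ we have $T_k=-\eta_kT_{k+1}$, where
\[
\eta_k=\frac{(k+1)(\mu-\frac12-k)}{(\mu-k)^2+\beta^2}\cdot\frac{n-k-\frac12}{n-k}\cdot\frac{2\mu+n+\frac12-k}{\mu+n+\frac12-k}.
\]
The first factor is nonnegative and at most $(\mu+\frac12)^2/(4\beta^2)<\frac14$. The second lies in $(0,1)$ and the third in $(0,2)$. So $0\le\eta_k<1$, and the alternating sum $T_{k_0}+T_{k_0-1}+\dots+T_0$ is positive. Hence $W>0$.

\emph{Step 3.} Since $A_j=0$ for $j>n$, we have $K_{g+1}=\rho_{n+1}\cdots\rho_gK_{n+1}$. With (12) this becomes
\[
K_{g+1}=\tfrac12(-1)^{g-n}64^g\,(\nu)_{g-n}\,(\nu+n+\tfrac12)_{g-n}\,(\nu+g+1)_n\,(\nu+n+\tfrac12\pm i\beta)_{g-n}\,W.
\]
The last two factors are positive for real $s>-4$. The three factors before them give the three lists.
\end{proof}

\noindent\textbf{3.2 Necessity}

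\medskip
Let $u$ be as in Theorem 1.1. It satisfies (8), and $g\ge1$ because $u$ is not constant. Lemma 2.2, applied to discs of radius $|x|/2$, gives $u=O(x^{-4})$. Hence
\[
u=\sum_{s\ge-4}\varphi_sx^s,\qquad s\in\tfrac1d\mathbb Z,
\]
where $d$ is the degree of the covering. Put $\alpha=\varphi_{-4}$. The coefficient of $x^{-4g-4}$ in $G$ is $A_{g+1}$, so (9) gives $\alpha=\alpha_n$ with $0\le n\le g$.

Let $s>-4$ be an exponent that occurs in $u$, and let $v$ be the sum of the preceding terms. Lemma 3.1 gives the following rule:
\[
\text{if $x^{s-4g}$ does not occur in $G(v)$, then $K_{g+1}(s)=0$.} \tag{14}
\]

Suppose that $n=0$. Let $s$ be the least exponent in $u$ that is not a nonnegative integer. Then $v$ and $G(v)$ are polynomials, so (14) applies. But for $\alpha=0$,
\[
K_{g+1}(s)=\tfrac12(-\tfrac14)^gs(s-1)\cdots(s-4g+1)\ne0.
\]
Hence $n\ge1$.

In each monomial of $G$ the total number of derivatives is divisible by 4. So if $v$ contains only integer powers of $x^2$, or only integer powers of $x^4$, the same is true of $G(v)$.

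Suppose that some exponent in $u$ is not an even integer, and let $s$ be the least such exponent. Then (14) contradicts Lemma 3.2. So $u$ is single-valued and even. Finally, let $s$ be the least exponent not divisible by 4, if there is one. Then (14) and Lemma 3.2 give $s\ge4n+2$. This proves (1).

\medskip\noindent\textbf{3.3 The converse}

\medskip\noindent\textbf{Lemma 3.3}\\
\emph{Let $u=\sum_{k\ge-4}\varphi_kx^k$ be a formal series satisfying (1). Then every $f_j$ is even, and its principal part is a linear combination of $x^{-4},x^{-8},\dots,x^{-4n}$.}

\begin{proof}
Evenness was noted above. Write $u=u_0+u_2$ and $f_j=h_0+h_2$, where the subscript is the residue of the exponents modulo 4. Then $u_2=O(x^{4n+2})$. We show by induction on $j$ that $h_0=O(x^{-4n})$ and $h_2=O(x^2)$. This is clear for $j=0$.

Put $J(v,h)=4vh'+2v'h$. On the right side of (6), the terms with exponents congruent to 3 modulo 4 are
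\[
-h_0^{(5)}+J(u_0,h_0)+J(u_2,h_2).
\]
This is $O(x^{-4n-1})$, because $P(-4n)=0$. The remaining terms are
\[
-h_2^{(5)}+J(u_0,h_2)+J(u_2,h_0).
\]
This is $O(x)$, because $P(2)=0$ and $J(u_2,h_0)=O(x)$. Since $f_{j+1}$ is a Laurent series, the claim for $j+1$ follows by integration.
\end{proof}

Let $\varphi_{-4},\dots,\varphi_{4g+1}$ satisfy (1), and set all further odd coefficients equal to zero. However we choose $\varphi_{4g+2},\varphi_{4g+4},\dots$, the series $u$ satisfies (1), so Lemma 3.3 applies. By Lemma 3.1, the coefficient of $x^t$ in $G$ depends only on the $\varphi_s$ with $s\le t+4g$.

Choose $c_1,\dots,c_{g-n}$ arbitrarily. For $0\le k\le n$ we have $f_k=A_kx^{-4k}+\dots$ with $A_k\ne0$. So there are unique $c_{g+1-n},\dots,c_{g+1}$ for which the coefficients of $x^{-4n},\dots,x^{-4},x^0$ in $G$ vanish. Then $G=O(x^2)$.

Suppose that we have achieved $G=\gamma x^t+\dots$ for an even $t\ge2$. There are two cases.

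1) $t\notin\{4,8,\dots,4n\}$. Then $K_{g+1}(t+4g)\ne0$ by Lemma 3.2, and a unique choice of $\varphi_{t+4g}$ makes $\gamma=0$.

2) $t=4k$ with $1\le k\le n$. By (4) and (7), $-2QG'=F[Q]'$. The coefficient of $z^{g-k}$ shows that $a_kG'$ has zero residue. This residue is $4kA_k\gamma$. So $\gamma=0$ automatically, and $\varphi_{t+4g}$ is arbitrary.

We obtain a formal solution of (8). To prove convergence we use a theorem of Malgrange \cite{Mal}. Put $\theta=x\partial_x$, and let a formal power series $v$ satisfy a polynomial equation $\Phi(x,v,\theta v,\dots,\theta^Nv)=0$. If the derivative of $\Phi$ in its last argument, evaluated on $v$, is nonzero at $x=0$, then $v$ converges. For $v=x^4u$ the equation $x^{4g+4}G=0$ has this form with $N=4g$, and the derivative in question is the constant $\frac12(-\frac14)^g$.

\medskip\noindent\textbf{Theorem 1.1 is proved.}

\begin{center}
\textbf{4. Proof of Theorems 1.2, 1.3 and of the corollary}
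\end{center}

\noindent\textbf{4.1 Necessity of (2)}

\medskip
Suppose that $L_4$ commutes with an operator that is not a polynomial in $L_4$. Subtracting a polynomial in $L_4$, we may assume that the order of this operator is not divisible by 4. Then either the operator or its square has order $4g+2$, so (8) holds.

By Theorem 1.1 every branch of $u$ is meromorphic at every point. By the monodromy theorem $u$ is meromorphic in $\mathbb C$. Let $\Pi$ be its set of poles. By Lemma 2.2, for each $\delta>0$ the function $u$ is bounded at distance at least $\delta$ from $\Pi$. Since $u$ is not constant, $\Pi$ is not empty, and we may assume $0\in\Pi$.

Let $\Lambda$ be the group of all periods of $u$. It is discrete. For $b\in\Pi$, Theorem 1.1 gives $u(x+2b)=u(-x)=u(x)$. Hence $\Pi\subset\frac12\Lambda$.

The principal part at $b$ is $p(b)(x-b)^{-4}$, where $p(b)\in\{\alpha_1,\alpha_2,\dots\}$ depends only on $b$ modulo $\Lambda$. The sum of the principal parts converges absolutely and is bounded outside small discs about the poles. By the maximum principle and Liouville's theorem,
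\[
u(x)=c+\sum_{b\in\Pi}\frac{p(b)}{(x-b)^4}.
\]
The condition $\varphi_2=0$ at the pole $b$ now reads
\[
\sum_{b'\in\Pi,\ b'\ne b}\frac{p(b')}{(b'-b)^6}=0. \tag{15}
\]

If $\Lambda=0$, there is one pole, and we get (2) with $g_2=0$. If $\Lambda$ has rank 1, all terms of (15) have the same argument, which is impossible.

Let $\Lambda$ be a lattice, with Weierstrass function $\wp$ and $(\wp')^2=4\wp^3-g_2\wp-g_3$. Let $\omega_0=0,\omega_1,\omega_2,\omega_3$ represent $\frac12\Lambda/\Lambda$, and put $e_j=\wp(\omega_j)$ for $j\ne0$. Put $p_j=p(\omega_j)$ if $\omega_j$ is a pole, and $p_j=0$ otherwise. Since $\Lambda$ is the full group of periods, no nonzero translation of $\frac12\Lambda/\Lambda$ preserves the numbers $p_j$.

Let $H_j=140\sum b^{-6}$, the sum being over nonzero $b\in\omega_j+\Lambda$. Then $H_0=g_3$. For $j\ne0$ we use $\wp^{(4)}=12(\wp')^2+12\wp\wp''$ and get
\[
H_j=\tfrac{140}{120}\,\wp^{(4)}(\omega_j)=14g_2e_j+21g_3.
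\]
In particular, the $H_j$ do not all vanish. Condition (15) becomes
\[
\sum_{j=0}^3p_jH_{i\oplus j}=0\quad\text{whenever }p_i>0, \tag{16}
\]
where $\oplus$ is the addition in $\frac12\Lambda/\Lambda$. We go through the possible numbers of poles modulo $\Lambda$, translating $x$ by a half-period when convenient.

1) \emph{One pole.} Then (16) says that $g_3=0$.

2) \emph{Two poles}, at $0$ and $\omega_1$. We have $p_0\ne p_1$, so we may assume $p_0>p_1$. The equations $p_0H_0+p_1H_1=p_1H_0+p_0H_1=0$ give $H_0=H_1=0$. Hence $g_3=0$ and $e_1=0$.

3) \emph{Three poles}, at $\omega_1,\omega_2,\omega_3$. Then (16) is the system
\[
\begin{pmatrix}H_0&H_3&H_2\\H_3&H_0&H_1\\H_2&H_1&H_0\end{pmatrix}\begin{pmatrix}p_1\\p_2\\p_3\end{pmatrix}=0.
\]
It implies $2p_2p_3H_1=(p_1^2-p_2^2-p_3^2)H_0$ and the two analogous relations. So $H_0=g_3\ne0$, and the numbers
\[
v_j=H_j/H_0-21=14g_2e_j/g_3,\qquad j=1,2,3,
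\]
are real. They are the roots of $v^3-\tau v-14\tau$, where $\tau=49g_2^3/g_3^2$. The determinant of the system, divided by $H_0^3$, is
\[
1+2\prod_j(21+v_j)-\sum_j(21+v_j)^2=1+2(9261-7\tau)-(1323+2\tau)=17200-16\tau .
\]
It vanishes, so $\tau=1075$. Then the discriminant $4\tau^2(\tau-1323)$ of the cubic is negative, although its roots are real. This case does not occur.

4) \emph{Four poles.} Adding the four equations (16) gives $64g_3\sum_jp_j=0$, so $g_3=0$. Number the half-periods so that $e_3=0$. Then $H_0=H_3=0$ and $H_1=-H_2\ne0$. The equations with $i=0$ and $i=1$ give $p_1=p_2$ and $p_0=p_3$. So $\omega_3$ is a period, which is a contradiction.

Only cases 1) and 2) remain. We have $\sum_{b\in\Lambda}(x-b)^{-4}=\wp^2(x)-g_2/12$, and in case 2) also $\wp(x-\omega_1)=-g_2/(4\wp(x))$. So in both cases $u$ has the form (2).

\medskip\noindent\textbf{Remark.} For $g_3=0$ and $u=280\wp^2(x)+280\wp^2(x-\omega_j)$, condition (15) reads $H_0+H_j=14g_2e_j=0$. So Example 1.4 of \cite{Og1} holds only for the half-period at which $\wp$ vanishes. In that case $u$ is a potential (2) with $n=1$, $m=0$ for a finer square lattice.

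\medskip\noindent\textbf{4.2 The commuting operator and the centralizer}

\medskip
Let $u$ be given by (2). We may take $x_0=c=0$. Put
\[
\kappa=\frac{g_2}4,\qquad y=\wp^2,\qquad \lambda_j=8j^2(16j^2+5),\qquad \pi_j(n)=\prod_{i=0}^{j-1}(\alpha_n-\alpha_i).
\]
Then $u=\alpha_ny+\alpha_m\kappa^2y^{-1}$, and $\pi_j(n)=0$ for $j>n$. Define polynomials $r_j(z)$ by $r_j=0$ for $j>n$, by $r_n=\prod_{j=1}^n\frac{2j-1}{2j}$, and by
\[
(2j-1)r_{j-1}=2j(z-\kappa\lambda_j)r_j-(2j+1)\kappa^2(\alpha_n-\alpha_j)(\alpha_m-\alpha_j)r_{j+1} \tag{17}
\]
for $j=n,\dots,1$. Then $\deg r_j=n-j$, and $r_0$ is monic. So
\[
Q=r_0+\sum_{j=1}^nr_j\bigl(\pi_j(n)\,y^j+\pi_j(m)\,\kappa^{2j}y^{-j}\bigr) \tag{18}
\]
is monic of degree $n$ in $z$. (Solutions polynomial in $\wp$ were used for other operators in \cite{Mir2}.) We claim that $\mathcal DQ=0$.

For every integer $k$,
\[
(\wp^k)''=2k(2k+1)\wp^{k+1}-2k(2k-1)\kappa\wp^{k-1}.
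\]
Applying this twice, we get
\[
(y^j)^{(4)}=(4j)_4\,y^{j+1}-4\kappa\lambda_jy^j+(4j-3)_4\,\kappa^2y^{j-1}.
\]
Hence $\mathcal D\bigl(\sum q_jy^j\bigr)=(y'/y)\sum E_jy^j$, where
\[
E_j=4j(z-\kappa\lambda_j)q_j-(4j-2)(\alpha_n-\alpha_{j-1})q_{j-1}-(4j+2)\kappa^2(\alpha_m-\alpha_j)q_{j+1}.
\]
Here $\alpha_j$ is defined for all integers $j$ by the same formula, and $\alpha_{-j}=\alpha_{j-1}$.

For $j\ge1$ let $\Delta_j$ be the right side of (17) minus the left side. For the function (18) we find
\[
E_j=2\pi_j(n)\Delta_j,\qquad E_{-j}=-2\kappa^{2j}\pi_j(m)\Delta_j,\qquad E_0=2\alpha_nq_{-1}-2\kappa^2\alpha_mq_1=0.
\]
If $1\le j\le n$, then $\Delta_j=0$. If $j>n$, then $\pi_j(n)=\pi_j(m)=0$. So $\mathcal DQ=0$. By Lemma 2.1, $L_4$ commutes with the operator (5) of order $4n+2$, and $M^2=F(L_4)$ with $\deg F=2n+1$.

\medskip\noindent\textbf{Theorem 1.2 is proved.}

\medskip
Example 1.5 is the case $n=2$, $m=1$ of (17) and (18).

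Next we show that no operator of odd order commutes with $L_4$ (compare \cite[Theorem 1.5]{Og1}). Suppose that $N$ is such an operator, monic of odd order $k$. By Schur's theorem \cite{Sch}, $N$ is a series in the powers $L_4^{j/4}$, $j\le k$, with constant coefficients. So the coefficient of $\partial_x^{k-i}$ in $N$ is a differential polynomial in $u$ of weight at most $i$, and it has a pole of order at most $i$ at $0$. Thus
\[
Nx^t=h(t)x^{t-k}+\dots,\qquad L_4x^t=\ell(t)x^{t-4}+\dots,
\]
where $h$ is a monic polynomial and $\ell(t)=(t^2-3t+1)^2+\alpha_n-1$.

Commutativity gives $\ell(t-k)h(t)=h(t-4)\ell(t)$. Counting zeros, we see that $\ell$ has as many zeros in any class $t+4\mathbb Z$ as in $t-k+4\mathbb Z$. Since $k$ is odd, the four zeros of $\ell$ are congruent modulo $\mathbb Z$. Their sum is 6, so they are real. But $\ell>0$ on $\mathbb R$, a contradiction.

By Theorem 1.1, no operator of order $4g+2$ with $g<n$ commutes with $L_4$ either. So every nonzero commuting operator has the order of some $L_4^j$ or $L_4^jM$. Induction on the order shows that the centralizer is $\mathbb C[L_4,M]$.

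Finally, let $w^2=F(z)\ne0$. The four-dimensional kernel of $L_4-z$ is the direct sum of the eigenspaces of $M$ with eigenvalues $\pm w$. Each of them satisfies a second order equation $Q\psi''-Q'\psi'+\frac12Q''\psi=\pm w\psi$. So both have dimension 2, and the rank is 2.

\medskip\noindent\textbf{Theorem 1.3 is proved.}

\medskip\noindent\textbf{4.3 The conjecture}

\medskip
Let $u$ be as in Corollary 1.4, and let $v$ be the even part of its Laurent series at $x_i$. Then $v$ satisfies (1) with $n=n_i$, and $u-v=O((x-x_i)^{4S+1})$. By Lemma 3.1, $f_j(u)-f_j(v)$ has no pole at $x_i$ for $j\le S$.

By Lemma 3.3, the principal parts of $f_1,\dots,f_S$ at $x_i$ are therefore combinations of $(x-x_i)^{-4k}$, $1\le k\le n_i$. Taken over all poles, they lie in a space of dimension $\sum n_i=S-1$. So some nontrivial linear combination of $f_1,\dots,f_S$ has no poles. It is elliptic, or rational and bounded at infinity, hence constant.

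Dividing by its highest nonzero coefficient, we obtain (8) with some $g\le S-1$. So $L_4$ commutes with an operator $M$ of order $4g+2$, and with $ML_4^{S-g}$, which has order $4S+2$. The remaining assertions follow from Theorems 1.2 and 1.3.

\medskip\noindent\textbf{Corollary 1.4 is proved.}

\end{document}
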